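# Quantum corrections to conductivity for semiconductors with arbitrary scattering anisotropy

Claude

*Autonomous unpublished manuscript*

***Abstract*-We calculate the weak localization magnetoconductivity of a two-dimensional electron gas for an arbitrary angular dependence of the impurity scattering, without the diffusion approximation. The correction is the trace of a Green function built from the oscillator algebra. We evaluate it exactly by continued fractions for all classically weak fields. We then prove that, to every order in $B/B_{tr}$, the sum of the Feynman diagrams is a single digamma function with renormalized prefactor and argument, plus a regular term. The error bound is uniform in the ratio of the field to the phase breaking field. The leading new effect is a shift of the argument by $-3\tau_2B/8\tau B_{tr}$, where $\tau$ is the transport time and $\tau_2$ is the relaxation time of the second angular harmonic. The fitting parameters of the Hikami and Alavi-Rouhani expressions cannot absorb this shift.**

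Keywords: magnetoresistance; weak localization; anisotropic scattering; Feynman diagrams; continued fractions.
PACS: 73.20.Fz, 73.43.Qt

## I. INTRODUCTION

Waves that traverse a closed path in opposite senses interfere and lower the conductivity of a disordered semiconductor by an amount $|\delta\sigma|$. A perpendicular magnetic field suppresses this effect. Measurements of $\Delta\sigma(B)=\delta\sigma(B)-\delta\sigma(0)$ are usually fitted by the expression of Hikami et al. [1] and Wittmann and Schmid [2]:

$$\frac{\Delta\sigma}{G_0}=a\left[\Psi\Big(\frac12+\frac\gamma b\Big)-\Psi\Big(\frac12+\frac1b\Big)-\ln\gamma\right].\tag{1}$$

Here $G_0=e^2/2\pi^2\hbar$, $b=|B|/B_{tr}$, $B_{tr}=\hbar c/2el^2$, $l=v_F\tau$ and $\gamma=\tau/\tau_\phi$. The times $\tau$ and $\tau_\phi$ are the transport and phase breaking times, and $\Psi$ is the digamma function. Alavi and Tatar [3] reported better fits with an expression that Alavi and Rouhani [4] obtained from walks on a square lattice:

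$$\frac{\Delta\sigma}{G_0}=-\sqrt{\frac2\pi}\,\alpha\sum_{N=3}^\infty e^{-N/2\beta}\Big(u_N\cos^Nu_N-\frac1N\cos^N\frac1N\Big),\qquad u_N=\frac{h}{\sinh hN},\quad h=\frac b{4\alpha},\tag{2}$$

where $\alpha$ and $\beta$ are fitted. They also wrote the correction as the trace of a Green function and expanded it in diagrams.

The most accurate theories dispense with both the lattice and the diffusion approximation. For point scatterers, Kawabata [5] gave a series over Landau levels, and Dmitriev, Kachorovskii and Gornyi [6] added the nonbackscattering diagrams. Gornyi, Kachorovskii and Ostrovsky [7] solved a model with three angular harmonics. These series are summed numerically. Scattering by ionized impurities contains all harmonics. To our knowledge, its magnetoconductivity beyond the diffusion regime has been studied only by simulation [8].

In this paper the rate of scattering into $d\theta$ is $W(\theta)d\theta/2\pi$, where $W$ is any even, positive, Lipschitz function. We put

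$$\frac1{\tau_m}=\int\frac{d\theta}{2\pi}W(\theta)(1-\cos m\theta),\qquad \tau=\tau_1,\qquad \rho=\frac{\tau_2}{\tau}.$$

The remaining assumptions are the standard ones: noninteracting electrons, a circular Fermi line, Born scattering, no spin-orbit coupling, classically weak fields and first order in $1/k_Fl$.

Our first result is the exact expression (18), valid for all $b,\gamma>0$, with the high field limit (19). The second is that for every integer $K\ge1$

$$\frac{\Delta\sigma}{G_0}=a\left[\Psi\Big(\frac12+\frac\lambda b\Big)+\ln b\right]-a_0\ln\lambda_0+R+O\Big(\frac{b^{2K}}{b+\gamma}\Big),\tag{3}$$

$$a=\sum_{k=0}^{K-1}a_kb^{2k},\qquad\lambda=\sum_{k=0}^{K-1}\lambda_kb^{2k},\qquad R=\sum_{k=1}^{K-1}R_kb^{2k}.\tag{4}$$

The coefficients depend on $\gamma$ and $W$ and stay bounded as $\gamma\to0$. Equation (3) holds for all sufficiently small $b$ and $\gamma$, whatever their ratio, with an error constant that depends only on $K$ and $W$. Its simplest form beyond (1) is

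$$\boxed{\frac{\Delta\sigma}{G_0}=a_0\left[\Psi\Big(\frac12+\frac{\lambda_0}b-\kappa b\Big)-\ln\frac{\lambda_0}b\right]+O\Big(b^2\ln\frac1{b+\gamma}\Big)}\tag{5}$$

where

$$\kappa=\frac{3\rho}8,\qquad a_0=1+\Big(2-\rho-\frac1{2\rho}\Big)\gamma+O(\gamma^2),\qquad\lambda_0=\gamma+\Big(1-\frac\rho2\Big)\gamma^2+O(\gamma^3).\tag{6}$$

For point scatterers we obtain all coefficients of the case $K=2$ in closed form. With $z=1+\gamma$ and

$$\chi(u)=\frac{u^4(3-u-8u^2+5u^3+20u^4+10u^5)}{(1+u)^3},$$

they are

$$a_0=\frac{2z}{1+z},\qquad a_1=-\frac{\chi(z)}{2z^4},\qquad\lambda_0=\gamma+\frac{\gamma^2}2,\qquad\lambda_1=-\frac{5z^2-2}8,\tag{7}$$

$$R_1=\frac1{24z^3\gamma^2}-\frac{13}{48z^4\gamma}-\frac{a_0}{24\lambda_0^2}-\frac{a_0\lambda_1}{\lambda_0}-a_1\ln\frac{z(1+z)}2-\frac1{2z^4}\int_0^1\frac{\chi(z)-\chi(u)}{z-u}du.\tag{8}$$

Section II compares these formulas with (1) and (2). Sections III and IV derive them.

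## II. ERROR ANALYSIS

The phase breaking time is extracted from fields $b\sim\gamma$. We therefore put $b=\gamma u$, with $0<u\le u_{max}$ for a fixed $u_{max}$, and let $\gamma\to0$. The parameters of (1) and (2) are free: the fitted values of $a$, $\gamma_{fit}/\gamma$, $\alpha$ and $\beta\gamma$ may range over any fixed compact subset of $(0,\infty)$. The largest deviation from the exact $\Delta\sigma/G_0$ in this window is then as follows.

| Expression | Largest deviation |
|---|---|
| (1), best fit | at least $\text{const}\cdot\gamma$ |
| (2), best fit | at least $\text{const}\cdot\gamma$ |
| (5), no fit | $O(\gamma^2\ln(1/\gamma))$ |
| (3), no fit | $O(\gamma^{2K-1})$ |

The last two rows follow from (5) and (3). To prove the first two, let $Y(v)=\Psi(\frac12+\frac1v)+\ln v$. We show that the exact curve and both fitting curves have the form

$$a_*\Big\{Y(v)+\gamma\Big[c_1Y(v)+c_2vY'(v)-\kappa_*u\,\Psi'\Big(\frac12+\frac1v\Big)\Big]\Big\}+o(\gamma),\qquad v=su,\tag{9}$$

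with bounded $c_1$ and $c_2$. By (5), the exact curve has $a_*=s=1$ and $\kappa_*=\kappa$. Expression (1) has $a_*=a$, $s=\gamma/\gamma_{fit}$ and $\kappa_*=0$.

In (2) we replace $u_N\cos^Nu_N$ by $u_N-Nu_N^3/2$. The neglected part is $O(N^{-3})$, and its derivative in $u_N$ is $O(N^{-2})$. Since $0\le1/N-u_N\le h^2N/6$, the sum changes by $O(h^2\ln(1/h))$. Replacing the sum by an integral over $t=hN$ costs $O(h^2)$. With $y(t)=1/t-1/\sinh t$, $a_*=\alpha\sqrt{2/\pi}$ and $s=\beta\gamma/\alpha$, expression (2) becomes

$$a_*\int_0^\infty e^{-2t/v}\Big[y-\frac h4\Big(ty''+\frac t{\sinh t}\Big)\Big]dt=a_*\Big[Y+\frac{2Y-vY'}{8\beta}-\frac h8\Psi'\Big(\frac12+\frac1v\Big)\Big].\tag{10}$$

This is (9) with $\kappa_*=1/32\alpha$.

The functions $Y(u)$, $uY'(u)$ and $u\Psi'(\frac12+\frac1u)$ are analytic for $u>0$. At large $u$ they behave as $\ln u$, $1$ and $\pi^2u/2$, so they are linearly independent on every interval.

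Suppose a fit had deviation $o(\gamma)$ along a sequence $\gamma\to0$. Any limit of its parameters satisfies $a_*Y(su)=Y(u)$, so $a_*\to1$ and $s\to1$. Linearizing (9) in $a_*-1$ and $s-1$ and using the independence, we get $\kappa_*\to\kappa$. However, $\kappa_*=0$ for (1), and $\kappa_*\to1/(16\sqrt{2\pi})\approx0.025$ for (2). The inequality $1-\cos2\theta\le4(1-\cos\theta)$ gives $\rho\ge1/4$, so $\kappa\ge3/32\approx0.094$. This contradiction proves the lower bounds.

Thus (2) has a shift of the correct sign, which may account for its advantage over (1) in [3]. That shift is the $1/N$ correction for lattice walks found by Bellissard et al. [9]. For point scatterers it is fifteen times too small.

For $\gamma\ll b\ll1$ the true shift lowers $\Delta\sigma/G_0$ by $3\pi^2\rho b/16$. Its sign agrees with the simulations of [10], where (1) overestimates $\Delta\sigma$.

## III. MAGNETORESISTANCE AND THE OSCILLATOR ALGEBRA

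We use units $v_F=\tau=1$. Let $W$ also denote convolution with $W(\theta)$, with eigenvalues $W_m$ on $e^{im\theta}$, and put $z=W_0+\gamma$. Let $\vec n=(\cos\theta,\sin\theta)$, and let $\vec\Pi$ be the Cooperon momentum, with $[\Pi_x,\Pi_y]=-ib$. The Green functions of a free flight and of the full kinetic equation are

$$G=\frac1{z+iJ}=\int_0^\infty dr\,e^{-zr}T(r\vec n),\qquad C=\frac1{z-W+iJ},\tag{11}$$

where $J=\vec n\cdot\vec\Pi$ and $T(\vec r)=e^{-i\vec r\cdot\vec\Pi}$. A product of these magnetic translations equals $e^{ibA}T(\vec r)$. Here $\vec r$ is the total displacement and $A$ is the algebraic area between the path and its chord.

We first recall how the diagrams of [6,7] give the conductivity. The Kubo prefactor is $2\pi G_0$. An impurity line is $W/2\pi\nu$, where $\nu$ is the density of states per spin. A dressed current vertex with its two averaged Green functions equals $i\vec n(g^R-g^A)$. The energy integral of a pair $g^Rg^A$ gives one flight, $2\pi\nu G$. Two kinds of diagram contribute.

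- In the maximally crossed diagrams the two vertices have opposite $\vec n$ and supply the flight that closes the loop, in either orientation. This gives the factor $2\cdot(-\frac12)$. One collision is directed against this flight and has the weight $W(\pi-\varphi)$, where $\varphi$ is the turning angle of the loop there.
- In the two nonbackscattering diagrams each vertex supplies one flight, which gives $2\cdot(-i)^2\cdot\frac12\cos\varphi$. The additional impurity line again has the weight $W(\pi-\varphi)$.

Loops with fewer than three flights enclose no area and are omitted, as in [6,7]. Hence

$$\delta\sigma=-G_0\,b\,\mathrm{Tr}\big[\tilde W(C-G-GWG)\big],\qquad\tilde W(\varphi)=W(\pi-\varphi)(1+\cos\varphi).\tag{12}$$

The trace runs over Landau levels and angular harmonics, and $b/2\pi$ is the degeneracy per unit area. The harmonics of $\tilde W$ are

$$\tilde W_m=(-1)^m\Big(W_m-\frac{W_{m+1}+W_{m-1}}2\Big),\qquad\tilde W_0=1,\qquad\tilde W_1=1-\frac1{2\rho}.\tag{13}$$

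Equation (12) is our starting point, and "exact" always refers to it.

To see that the trace exists, we use the standard identities [11] for an operator $X=\int d^2r\,k(\vec r)T(\vec r)$:

$$b\,\mathrm{Tr}X=2\pi\,\mathrm{tr}\,k(0),\qquad b\,\mathrm{Tr}X^\dagger X=2\pi\int d^2r\,\mathrm{tr}\,k^\dagger k.\tag{14}$$

Here tr runs over harmonics, and the first identity requires $X$ to be of trace class. We write $\|X\|_p^p=\mathrm{Tr}|X|^p$.

Let $\Xi$ have the eigenvalues $(|W_m|+|\tilde W_m|)^{1/2}$. They are square summable, because a Lipschitz function has an absolutely convergent Fourier series. The kernel $k(\vec r)$ of $\Xi G\Xi$ has rank one and norm $\text{const}\cdot e^{-zr}/r$. Divide it into the part $r>1$ and the shells $2^{-i-1}<r\le2^{-i}$. A shell has operator norm $O(2^{-i})$, and by (14) every piece has $\|\cdot\|_2=O(b^{-1/2})$. Using $\|X\|_p^p\le\|X\|^{p-2}\|X\|_2^2$ and $\|X\|\le\|X\|_2$, and adding the pieces, we get

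$$b\|\Xi G\Xi\|_3^3\le\text{const},\qquad\|\Xi G\Xi\|_4=O(b^{-1/2}\ln b)\quad(b\to\infty).\tag{15}$$

Now $C-G-GWG=GWGW(1+CW)G$ and $\|C\|\le1/\gamma$. Both $W$ and $\tilde W$ are bounded operators placed between two factors $\Xi$. So (12) contains three factors $\Xi G\Xi$ and converges absolutely.

In terms of oscillator operators with $[c,c^\dagger]=1$,

$$J=\sqrt{b/2}\,\big(c\,e^{i\theta}+c^\dagger e^{-i\theta}\big).\tag{16}$$

As in [5-7], we work in the Landau basis. The integer $n=c^\dagger c+m$ commutes with $J$, $W$ and $\tilde W$. At fixed $n$ the operator $z-\eta W+iJ$ is a symmetric tridiagonal matrix with indices $m\le n$. Its diagonal entries are $d_m=z-\eta W_m$. The entry joining $m$ to $m+1$ is $i\sqrt{t_m}$, where $t_m=b(n-m)/2$.

We eliminate the indices above and below $m$, as is usual for tridiagonal kinetic equations [12]. The diagonal element of the inverse is

$$c_{nm}(\eta)=\frac1{d_m+U_m+V_m},\qquad U_m=\frac{t_m}{d_{m+1}+U_{m+1}},\qquad V_m=\frac{t_{m-1}}{d_{m-1}+V_{m-1}}.\tag{17}$$

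The fraction $U_m$ terminates at $U_n=0$. To check the convergence of $V_m$, note that $d_m\ge\gamma$ for $0\le\eta\le1$, so the truncated matrices have inverses bounded by $1/\gamma$. Since $\sum t_m^{-1/2}=\infty$, finite sequences form a core for $J$ by Carleman's criterion. The inverses therefore converge strongly. All entries of (17) are positive, so successive truncations of $V_m$ bracket its value.

Finally, $G$ and $GWG$ are the first two Taylor coefficients of the inverse in $\eta$. Thus

$$\boxed{\delta\sigma=-G_0\,b\sum_{n=-\infty}^{\infty}\ \sum_{m\le n}\tilde W_m\big[c_{nm}(1)-c_{nm}(0)-c'_{nm}(0)\big].}\tag{18}$$

For $W\equiv1$ this reduces to the series of [6].

At large $b$ and fixed $\gamma$, loops with four or more flights contribute $O(b^{-1}\ln^4b)$, by (15). A triangle is described by its angles $\varphi_1,\varphi_2,\varphi_3$ and the diameter $d$ of its circumcircle. Its area is $\frac12d^2\prod\sin\varphi_i$, and its measure in (14), with both orientations, is $\pi^{-1}d\varphi_1\,d\varphi_2\,dd$. The integral over $d$ is a damped Fresnel integral. After multiplication by $(b\prod\sin\varphi_i)^{1/2}$ it is uniformly bounded and tends to $\sqrt\pi/2$. Dominated convergence gives

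$$\lim_{b\to\infty}\frac{\sqrt b\,\delta\sigma}{G_0}=-\frac1{2\sqrt\pi}\iint_{\varphi_1+\varphi_2+\varphi_3=\pi}\frac{W(\pi-\varphi_1)W(\pi-\varphi_2)W(\varphi_3)(1-\cos\varphi_3)}{\sqrt{\sin\varphi_1\sin\varphi_2\sin\varphi_3}}\,d\varphi_1d\varphi_2.\tag{19}$$

This extends the $b^{-1/2}$ law of [6,7,13] to arbitrary $W$.

## IV. THE SUM OF THE FEYNMAN DIAGRAMS

We now prove (3). Constants are independent of $b$, $\gamma$ and $n$ unless stated otherwise.

We borrow the splitting technique for Markov chains [14]. Let $w=\min W(\theta)$, let $E$ project on $m=0$, and write $W=wE+W'$. Each collision is then either isotropic or governed by the nonnegative kernel $W'$. Define

$$C'=(z-W'+iJ)^{-1},\qquad P=wEC'E,\qquad M=wEC'\tilde WC'E.$$

We have $\|C'\|\le1/(w+\gamma)$, and the resolvent identity gives

$$C=C'+wC'E(1-P)^{-1}EC'.\tag{20}$$

Both $P$ and $M$ are diagonal in the Landau index $n\ge0$. We fix $j=11K+4$ and separate the first $j$ terms of the geometric series for $(1-P)^{-1}$:

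$$-\frac{\delta\sigma}{G_0}=I_1+I_2,\qquad I_2=b\sum_{n\ge0}\frac{M_nP_n^j}{1-P_n}.\tag{21}$$

The term $I_1$ contains the loops with at least three flights and at most $j$ isotropic collisions.

***a) Diagrams with few isotropic collisions***

By (11), (14) and reflection symmetry, $I_1$ is the integral of $e^{-\gamma L}\cos bA$ against a positive measure on closed paths of length $L$ and area $A$.

This integral is finite even at $b=0$, $\gamma=-w/2$. To see this, bound the vertices adjoining three consecutive flights by a constant. These flights become independent and isotropic. Their sum has a bounded density by Young's inequality, since $e^{-zr}/r\in L^{3/2}(\mathbb R^2)$. Every further flight with a $W'$ collision contributes $(W_0-w)/(W_0-w/2)<1$. In a loop of $N$ flights the isotropic collisions can be placed in $O(N^j)$ ways, so the sum over $N$ converges.

Since $|A|\le L^2$, all moments of $A$ are finite. Hence $I_1$ is a polynomial in $b^2$ with bounded coefficients, up to $O(b^{2K})$.

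***b) Diagrams with many isotropic collisions***

Put $x_n=b(2n+1)$. The diagonal element of $T(\vec r)$ in level $n$ is $f(r)=e^{-br^2/4}L_n(br^2/2)$, where $L_n$ is a Laguerre polynomial. Unitarity gives $|f|\le1$. Therefore

$$P_n=\langle e^{-\gamma L}\cos(bA)f(r)\rangle_P,\qquad M_n=\langle e^{-\gamma L}\cos(bA)f(r)\rangle_M.\tag{22}$$

The brackets are integrals over open paths with $r\le L$ and $|A|\le L^2$. The measures are positive, with length distributions $we^{-wL}dL$ and $wLe^{-wL}dL$ respectively.

We need an expansion of $f$ that is uniform in $n$, of the type of Hilb's formula [15]. At $x=x_n$,

$$\mathcal Df=\frac{b^2r^2}4f,\qquad\mathcal D=\partial_r^2+\frac1r\partial_r+x.\tag{23}$$

Define $f_0=J_0(\sqrt x\,r)$ and $\mathcal Df_k=r^2f_{k-1}/4$, with $f_k(0)=f_k'(0)=0$ for $k\ge1$.

If $\mathcal Du=g$ with zero initial data and $x\ge0$, then $(u'^2+xu^2)'\le2|u'||g|$. So $|u|$ is at most the double integral of $|g|$. Applying this $K$ times gives

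$$\Big|f-\sum_{k<K}b^{2k}f_k\Big|\le(b^2r^4)^K.$$

The same estimate, applied to the differentiated equations, bounds each $\partial_x^if_k$ by a constant times a power of $r$, uniformly in $x\ge0$. Moreover, the coefficient of $x^i$ in $f_k$ consists of $\binom{k+i}k$ terms, each with $k+i$ double integrations. It is thus at most $r^{4k+2i}/(2i)!$, and $|f_k|\le r^{4k}\cosh(\sqrt{|x|}\,r)$ for complex $x$.

Expanding also the cosine in (22), we obtain

$$P_n=p(x_n)+O(b^{2K}),\qquad M_n=\mu(x_n)+O(b^{2K}),\tag{24}$$

where $p$ and $\mu$ are polynomials of degree $K-1$ in $b^2$. Their coefficients are analytic in $(x,\gamma)$ near the origin. They are bounded for $x\ge0$, together with all their $x$ derivatives.

At $b=0$ we have $p=p_0=\langle e^{-\gamma L}J_0(\sqrt x\,r)\rangle_P$. This equals $wEG(1+W'C')E$ at momentum $\sqrt x$, where $\|EG\|^2=1/(z\sqrt{z^2+x})$. Hence

$$|p_0|\le\text{const}\,(1+x)^{-1/4},$$

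and $1-p_0$ is bounded away from zero outside any neighbourhood of $x=0$. At $x=\gamma=0$ we have $p_0=1$, $\partial_xp_0<0$ and $\partial_\gamma p_0<0$.

By the implicit function theorem, $1-p$ has a simple zero $x=-2\lambda$ near the origin. Here $\lambda$ is analytic in $(b^2,\gamma)$ and equals a positive multiple of $\gamma$ up to $O(\gamma^2+b^2)$. Since $x_n\ge b$, both $1-p(x_n)$ and $1-P_n$ exceed $\text{const}\cdot\min(1,x_n)$ for small $b$.

We now isolate the pole:

$$F(x)\equiv\frac{\mu p^j}{1-p}=a\Big[\frac1{\lambda+x/2}-\frac1{1+x/2}\Big]+H(x).\tag{25}$$

The residue fixes $a$ as an analytic function of $(b^2,\gamma)$. The function $H$ is smooth for $x\ge0$ and small $b^2$ and $\gamma$, including the origin. Let $F_k$ and $H_k$ be the Taylor coefficients in $b^2$. Three estimates control the sum $I_2$.

1. For $x_n\le1/b$, replacing the summand of (21) by $F(x_n)$ costs $O(b^{2K})/\min(1,x_n)^2$ per term. Truncating $H$ after $K$ terms costs $O(b^{2K})$ per term. The total error in $I_2$ is $O(b^{2K-1})$.

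2. For $x_n>1/b$ we have $|P_n|\le|p_0|+O(b^2)=O(b^{1/4})$. Since $P$ is $EG\Xi$ times a bounded operator, (15) gives $b\sum|P_n|^3\le\text{const}$. This part of $I_2$ is therefore $O(b^{(j-3)/4})=O(b^{2K})$.

3. For $k<K$, the function $F_k$ and its first $2K$ derivatives contain at least $j-3K$ factors $p_0$. They are $O(x^{-2K-1})$ at large $x$. So restoring the terms with $x_n>1/b$ in the truncated form of (25) costs $O(b^{2K})$. Also, $H_k$ and its first $2K$ derivatives are integrable.

The bracket in (25) sums to digamma functions, and we get

$$I_2=a\Big[\Psi\Big(\frac12+\frac1b\Big)-\Psi\Big(\frac12+\frac\lambda b\Big)\Big]+\sum_{k<K}b^{2k}\cdot b\sum_nH_k(x_n)+O(b^{2K-1}).\tag{26}$$

The midpoint Euler-Maclaurin formula contains only even powers of $b$:

$$b\sum_nH_k(x_n)=\frac12\int_0^\infty H_k\,dx+\frac{b^2}{12}H_k'(0)+\dots+O(b^{2K}).\tag{27}$$

The same is true of the expansion of $\Psi(\frac12+\frac1b)+\ln b$. Together with part a), this shows that $\delta\sigma/G_0$ equals $a[\Psi(\frac12+\frac\lambda b)+\ln b]$ plus a polynomial in $b^2$ with bounded coefficients, up to $O(b^{2K-1})$.

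We apply this with $K+1$ in place of $K$, and truncate $a$, $\lambda$ and the polynomial after $K$ terms. Since $\lambda+b/2\ge\text{const}\,(b+\gamma)$, the truncation costs $O(b^{2K}/(b+\gamma))$. Subtracting the limit $b\to0$ gives (3).

***c) The coefficients for arbitrary scattering***

In block $n$, at $\eta=1$, define

$$D=\gamma+U_0+V_0,\qquad\Phi=\sum_m\tilde W_m\Big(\frac{C_{m0}}{C_{00}}\Big)^2.\tag{28}$$

For $m\ge0$ we have $(C_{m+1,0}/C_{m0})^2=-t_m/(d_{m+1}+U_{m+1})^2$, and the corresponding formula with $V$ holds for $m\le0$. These ratios do not involve $d_0$, so they are the same for $C'$. It follows that

$$P_n=\frac w{w+D},\qquad M_n=\frac{P_n^2\Phi}w.$$

Write $t_m=[x-(2m+1)b]/4$ and expand in the $t_m$. This gives power series in $(x,b)$ whose coefficients do not depend on $n$. For each fixed $n$ they are asymptotic series for $P_n$ and $M_n$, because the remainder of the expansion of $C'$ in $J$ is controlled by $\|C'\|\le1/w$.

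As $K$ is arbitrary in (24), these series agree with the Taylor series of $p$ and $\mu$ on every ray $x=(2n+1)b$. Homogeneous polynomials that agree on infinitely many rays coincide. At the pole $p=1$, so the Taylor series of $\lambda$ and $a$ are determined by

$$D\big|_{x=-2\lambda}=0,\qquad a=\frac{\Phi}{2\,\partial_xD}\Big|_{x=-2\lambda}.\tag{29}$$

The auxiliary quantities $w$, $j$ and $K$ have dropped out. The $R_k$ do not depend on them either, since the expansion in $b$ at fixed $\gamma$ is unique.

The first terms are

$$D=\gamma+\frac x{2(1+\gamma)}-\frac{x^2+3b^2}{8(1+\gamma)^2(\rho^{-1}+\gamma)}+\dots,\qquad\Phi=1-\frac{\tilde W_1x}{2(1+\gamma)^2}+\dots\tag{30}$$

The omitted terms have degree at least three in $(x,b)$ for $D$, and at least two for $\Phi$. Substitution in (29) gives $a_0$ and $\lambda_0$ as in (6), and $\lambda_1=-3\rho/8+O(\gamma)$. Equation (5) follows from (3) with $K=2$.

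***d) The coefficients for point scatterers***

Here $w=1$ and $W'=0$. We may use (21) with $j=1$, for which $I_1=0$. The summand is then $F=\Phi/[\omega^2(\omega-1)]$, where $\omega=1/P_n$. To identify the coefficients it is enough to expand at fixed $\gamma>0$, so constants may now depend on $\gamma$.

By (17), the quantities $y_+=z+V_0$ and $y_-=z+U_0$ obey $y_\pm(x)=z+(x\pm b)/[4y_\pm(x\pm2b)]$ at $x=x_n$. Put $S=\sqrt{z^2+x}$. Solving order by order gives

$$y_\pm\simeq\frac{S+z}2\pm\frac{bz}{4S^2}+\frac{b^2}2\zeta(S),\qquad\zeta(S)=\frac{2S^2-5z^2}{8S^5}.\tag{31}$$

Let $\epsilon(x)$ be the absolute error of the logarithm of (31). This expression satisfies the recursion with a relative residual $O(b^3/S^2)$. One step of the recursion contracts logarithms by a factor at most $\vartheta=1-\text{const}/S^2$. Hence, for a suitable constant $C_1$,

$$\epsilon(x)-C_1b^3\le\vartheta\,[\epsilon(x\pm2b)-C_1b^3].$$

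For $y_-$ the iteration ends at $x=b$, where only the residual remains. For $y_+$ the product of the factors $\vartheta$ decays as a power of $x$, while $\epsilon$ grows at most logarithmically. Thus $\epsilon=O(b^3)$ uniformly in $n$.

We have $\omega=y_++y_--z$ and $\Phi=1-\frac12\sum_\pm[y_\pm(x)-z]/y_\pm(x\pm2b)$. Therefore

$$\omega\simeq S+b^2\zeta,\qquad\Phi\simeq\frac{2z}{S+z}+b^2\Phi_1,\qquad\Phi_1=-\frac{(S-z)(2S+z)^2}{4S^4(S+z)^3}-\frac{2\zeta}{S+z}.\tag{32}$$

The resulting error in $F$ is $O(b^3S^{-3})$, which contributes $O(b^3)$ to $I_2$.

Taking $\omega$ as the variable, we write $\frac12F\,dx=\Omega\,d\omega/[\omega^2(\omega-1)]$. Then $\Omega=\Omega_0+b^2\Omega_1+\dots$, with

$$\Omega_0=\frac{2z\omega}{\omega+z},\qquad\Omega_1=\omega\Phi_1(\omega)-\frac{d(\Omega_0\zeta)}{d\omega}=-\frac{\omega\,\chi(z/\omega)}{2z^4}.\tag{33}$$

The pole lies at $\omega=1$, where $S=1-b^2\zeta(1)+\dots$. There $\lambda=(z^2-S^2)/2$ and $a=\Omega(1)$, which proves (7).

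For $R_1$ we apply (27) to $F$. The coefficient of $b^2$ in $I_2$ has three parts.

- The lower limit $\omega=z-3b^2/8z^3$ contributes $3/(8z^4\gamma)$.
- The derivative term contributes $-5/(48z^4\gamma)-1/(24z^3\gamma^2)$.
- The integral of $\Omega_1$ contributes $-(2z^4)^{-1}\int_0^1\chi(u)\,du/(z-u)$, with $u=z/\omega$.

Comparison with the expansion of (3) at fixed $\gamma$ gives

$$\frac1{24z^3\gamma^2}-\frac{13}{48z^4\gamma}+\frac1{2z^4}\int_0^1\frac{\chi(u)\,du}{z-u}=\frac{a_0}{24\lambda_0^2}+\frac{a_0\lambda_1}{\lambda_0}+a_1\ln\lambda_0+R_1.\tag{34}$$

This is (8).

As a check, the terms in $\gamma^{-2}$ and $\gamma^{-1}$ cancel in (8), as part b) requires. For $\gamma\to0$ we find $a_1=-\frac{29}{16}$, $\lambda_1=-\frac38$ and $R_1=\frac5{16}\ln2-\frac{221}{96}$.

## CONCLUSION

We have obtained three results on the quantum correction to the conductivity.

1. Equation (18) gives the correction exactly for arbitrary scattering anisotropy in all classically weak fields, including the nonbackscattering diagrams. Equation (19) is its high field limit.
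2. At low fields the diagrams sum to one digamma function and a regular term, to all orders and uniformly in $b/\gamma$. For point scatterers the explicit formula has error $O(\gamma^3)$ at $b\sim\gamma$, where the best fits by (1) and (2) have errors at least of order $\gamma$.
3. The first change in the shape of the curve depends on the scattering only through $\tau_2/\tau$. A fit by (5) can therefore, in principle, measure this ratio together with $\tau_\phi$.

The expansion (3) is asymptotic, and (18) should be used when $b$ or $\gamma$ is not small. Our comparison is with the microscopic theory, and we have not refitted experimental data. Electron-electron interaction and higher orders in $1/k_Fl$, which are expected to matter in the most disordered samples of [3], lie outside (12).
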